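\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{quotthm}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\co}{\colon\thinspace}
\newcommand{\del}{\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Degree-two maps, surgery and branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A degree-one map between closed, oriented $3$-manifolds is homotopic to a pinch, and a $\pi_1$-surjective map of degree at least three is homotopic to a branched covering. It has been asked whether every map of the remaining degree, two, is homotopic to a pinch followed by a double branched covering.

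We answer this for every target. All degree-two maps onto $N$ have such a form if and only if $N$ is $S^3$ or a lens space of odd order. Every other $N$ is the target of a counterexample whose domain is hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}

Manifolds are connected and oriented, and $M$, $N$ and $P$ denote closed $3$-manifolds. A \emph{double branched covering} $p\co P\to N$ is the quotient map of an orientation-preserving involution $\tau$ of $P$ whose fixed set is a link, possibly empty. We call a degree-two map $f\co M\to N$ \emph{standard} if it is homotopic to a composition
\[
M\xrightarrow{\ g\ }P\xrightarrow{\ p\ }N
\]
in which $g$ has degree one and $p$ is a double branched covering.

A basic problem about maps of non-zero degree is to find geometric representatives of their homotopy classes. For surfaces, Edmonds~\cite{E1} showed that one can always take a pinch followed by a branched covering. In dimension three, degree-one maps are homotopic to pinches by work of Haken~\cite{Ha} and Waldhausen~\cite{Wa}. Building on this, Gadgil~\cite{Ga} showed that $M$ has a degree-one map to $P$ exactly when it is obtained from $P$ by surgery on a link with unknotted components. At the other end, Edmonds~\cite{E2} proved that $\pi_1$-surjective maps of degree at least three are homotopic to branched coverings.

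Any map of non-zero degree lifts to a $\pi_1$-surjective map into a finite cover of the target. So the theorem for surfaces holds in dimension three if and only if all degree-two maps are standard. Wang records the question of whether they are in his ICM address~\cite[Section 4]{Wang}, citing conversations with Gabai and Freedman. Rong~\cite{Ro} gave a positive answer for maps between Seifert manifolds with infinite fundamental group. We show that the answer is negative for almost every target, and we find all the exceptions.

\begin{theorem}\label{main}
Let $N$ be a closed, oriented $3$-manifold. Every degree-two map from a closed, oriented $3$-manifold to $N$ is standard if and only if $\pi_1(N)$ is finite of odd order, that is, if and only if $N$ is $S^3$ or a lens space of odd order.
\end{theorem}

The simplest double branched covering of $N$ is $N\#N\to N$, branched along an unknot. With two exceptions, our examples cannot be told apart from it by their homology groups.

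\begin{theorem}\label{hyp}
Suppose $\pi=\pi_1(N)$ is infinite or has even order. Then there is a non-standard degree-two map $M\to N$ with $M$ hyperbolic. If the order of $\pi$ is not $2$ or $4$, we can also arrange that $H_*(M;\Z\pi)\cong H_*(N\#N;\Z\pi)$ as $\Z\pi$-modules.
\end{theorem}

The idea is easiest to see for $N=T^3$. A surgery on $T^3\#T^3$ gives a manifold $M$ with $H^1(M)=\Z^3\oplus\Z^3$, on which the triple cup product of three classes $(x_i,y_i)$ is
\[
\det(x_1,x_2,x_3)+\det(y_1,y_2,y_3)+\det(x_1-y_1,\,x_2-y_2,\,x_3-y_3).
\]
The diagonal classes define a degree-two map to $T^3$. If this map were standard, duality modulo $2$ would force $g$ to be an isomorphism on $H^1$. The involution $\tau$ would then exchange the two summands, and this changes the sign of the last term.

The use of cup products against double branched coverings is classical. It explains Fox's theorem that $T^3$ is not a double branched cover of $S^3$ (see~\cite{Fox}, \cite{HN}, \cite{BE}). The difficulty here is that $P$ is unknown, and a pinch can discard homology. Most of our work goes into showing that it cannot discard the part we need.

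The surgery we use is Matveev's Borromean surgery~\cite{Ma}, whose effect on cup products goes back to Sullivan~\cite{Su}. That maps extend over surgeries on null-homotopic curves is used in~\cite{BW} and~\cite{Ga}. We also use the following consequences of geometrisation (see~\cite{AFW}). Fundamental groups of closed $3$-manifolds are residually finite. A closed $3$-manifold with finite fundamental group is spherical, and it is a lens space if the order of the group is odd or at most $4$. A prime $N$ with infinite fundamental group is aspherical or is $S^1\times S^2$.

\section{Standard maps and cup products}

Let $\wt N\to N$ be a regular covering with deck group $\Gamma$, which may be infinite. If $u\co X\to N$ is $\pi_1$-surjective, we write $\wt X$ for the induced cover of $X$. It is connected. We use the same letter for a map and its lift.

Fix a commutative coefficient ring $R$. A proper map $u$ of $3$-manifolds induces $u_*$ on $H_2$, and we write $u_!$ for the corresponding map on $H^1_c\cong H_2$. For classes $x,y,z\in H^1_c$ of a $3$-manifold, let $\mu(x,y,z)\in R$ be the value of $x\cup y\cup z$ on the fundamental class.

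Suppose $f\simeq p\circ g$ is standard and $\pi_1$-surjective. Then $p$ is also $\pi_1$-surjective, and $\tau$ lifts to the covering involution of $\wt P\to\wt N$. The homology discarded by $g$ is
\[
J_R=\ker\big(g_*\co H_1(\wt M;R)\to H_1(\wt P;R)\big).
\]
We write $J$ for $J_\Z$.

\begin{lemma}\label{basic}
With this notation, the following hold.
\begin{enumerate}
\item The map $g_*$ on homology is a split surjection of $R\Gamma$-modules. On $H^1_c$, the map $g^*$ preserves $\mu$ and satisfies $g_!g^*=1$.
\item If $\Gamma$ is finite and $R$ is a field, then $\im g^*\subset H^1(\wt M;R)$ is the annihilator of $J_R$, and evaluation is a perfect pairing between $\ker g_!$ and $J_R$.
\item On $H^1_c(\wt P;R)$ we have $p^*p_!=1+\tau^*$, and $\tau^*$ preserves $\mu$.
\item If $R$ is $\Z$ or $\Q$, then $\mu$ vanishes on $\im g^*\cap\ker f_!$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) is the usual splitting for degree-one maps~\cite[Lemma 2.2]{Wall}. A right inverse $g^!$ of $g_*$ is obtained by conjugating $g^*$ by Poincar\'e duality. For (2), the maps $g^*$ and $g_!$ are the transposes of $g_*$ and $g^!$, and $H_1(\wt M;R)=\im g^!\oplus J_R$.

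For (3), recall that $p^*$ is Poincar\'e dual to taking preimages of $2$-cycles. If $z$ is a $2$-cycle of $\wt P$ in general position, the preimage of $p(z)$ is $z+\tau z$. Also $\tau$ preserves orientation, so it preserves $\mu$.

For (4), suppose $f_!g^*x=0$. Then $p_!x=0$ by (1), so $\tau^*x=-x$ by (3). For three such classes, $\mu(x,y,z)=\mu(-x,-y,-z)$, and hence $\mu(x,y,z)=0$.
\end{proof}

Regard $g$ as an inclusion, using its mapping cylinder. By (1), the group $H_i(\wt P,\wt M)$ vanishes for $i\leq 1$ and equals $J$ for $i=2$. The universal coefficient theorem gives $J_R=J\otimes R$, and
\begin{equation}\label{coinv}
J\otimes_{\Z\Gamma}\F_2\cong\ker\big(g_*\co H_1(M;\F_2)\to H_1(P;\F_2)\big).
\end{equation}
If $J=0$, then $H^i(P,M;\Z\Gamma)=0$ for $i\leq2$, so $g^*$ is an isomorphism on $H^1_c(\,\cdot\,;\Z)$. These remarks apply to every regular cover of $P$, whether or not it is induced from $N$.

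\section{Degree-two maps and surgery}

In this section we construct non-standard maps whenever $\pi=\pi_1(N)$ is infinite or has even order at least $6$.

We first recall Borromean surgery. Let $T^3=Y'\cup(-Y)$ be a Heegaard splitting of genus three. Both $H_1(Y)$ and $H_1(Y')$ map isomorphically to $H_1(T^3)$, so the maps from $H_1(\del Y)$ to these two groups have the same kernel. Given three based loops in a closed $3$-manifold $X$, represent them by an embedded wedge of circles, and identify a regular neighbourhood of the wedge with $Y$. \emph{Borromean surgery} replaces $Y$ by $Y'$. Call the result $X'$.

Suppose a $\pi_1$-surjective map $u\co X\to N$ kills the three loops. After a homotopy, $u$ is constant on $Y$. Extending by the same constant over $Y'$ gives $u'\co X'\to N$. This map has the same degree as $u$. It is $\pi_1$-surjective, because loops in $X$ can be pushed off $Y$. Fix a lift of $Y$ to $\wt X$, and let $c_1,c_2,c_3\in H_1(\wt X)$ be the classes of the three loops in this lift.

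\begin{lemma}\label{borr}
There are $\Gamma$-equivariant identifications $H_1(\wt X')=H_1(\wt X)$ and $H^1_c(\wt X')=H^1_c(\wt X)$, with any coefficients $R$. They respect evaluation, and under them $u'_*=u_*$ and $u'_!=u_!$. Further,
\begin{equation}\label{change}
\mu_{\wt X'}(x_1,x_2,x_3)=\mu_{\wt X}(x_1,x_2,x_3)\pm\sum_{\delta\in\Gamma}\det\big(x_i(\delta c_j)\big)_{i,j}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Z=X\cup_{\del Y}Y'$. This space contains $X$, $X'$ and $T^3$, and $u$ and $u'$ combine to give a map $Z\to N$ which is constant on $T^3$.

A handlebody has trivial first homology and first cohomology relative to its boundary. A class in $H_1(\del Y)$ dies in $Y$ if and only if it dies in $Y'$. Dually, a class in $H^1(\del Y)$ extends over $Y$ if and only if it extends over $Y'$. The exact sequences of the pairs $(\wt Z,\wt X)$ and $(\wt Z,\wt X')$ now show that both inclusions induce isomorphisms on $H_1$ and $H^1_c$. These give the identifications, and $u'_*=u_*$.

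In $\wt Z$, the difference $[\wt X']-[\wt X]$ is the locally finite sum of the fundamental classes of the lifts of $T^3$. The map to $\wt N$ is constant on each lift, so $u'_!=u_!$. The triple product of $T^3$ is the determinant, which gives~\eqref{change}.
\end{proof}

Let $\Delta\subset N$ be an embedded disc. Cutting $N$ along $\Delta$ gives a copy of $N$ with an open ball removed. Gluing two such copies gives the double covering
\[
f_0\co M_0=N\#N\to N
\]
branched along $\del\Delta$. Take the base point on $\del\Delta$. An element $\gamma\in\pi$ has two copies $\gamma'$ and $\gamma''$ in $\pi_1(M_0)=\pi*\pi$, and $f_0$ kills $\gamma'(\gamma'')^{-1}$. For $\gamma_1,\gamma_2,\gamma_3\in\pi$, Borromean surgery on the three loops $\gamma_j'(\gamma_j'')^{-1}$ therefore gives a $\pi_1$-surjective map of degree two,
\[
f\co M=M(\gamma_1,\gamma_2,\gamma_3)\to N.
\]

Suppose $\Gamma$ has finite order $m$. Then $\wt M_0$ is the double cover of $\wt N$ obtained by cutting along $m$ disjoint discs, which lie in a ball. So $\wt M_0$ is the connected sum of two copies of $\wt N$ and $m-1$ copies of $S^1\times S^2$, and the latter are mapped into that ball. By Lemma~\ref{borr}, for every $R$,
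\begin{equation}\label{split}
\begin{gathered}
H_1(\wt M;R)=H_1(\wt N;R)\oplus H_1(\wt N;R)\oplus R^{m-1},\\
f_*(a,b,s)=a+b,\qquad f_!(x,y,\sigma)=x+y.
\end{gathered}
\end{equation}
Here $(x,y,\sigma)$ refers to the dual decomposition of $H^1(\wt M;R)$.

The next lemma says that a pinch must retain both copies of the homology of $\wt N$.

\begin{lemma}\label{force}
Suppose $f\simeq p\circ g$ is standard, $\pi_1$-surjective and satisfies~\eqref{split}. Then for $R=\F_2$ and $R=\Q$, the projection $J_R\to R^{m-1}$ is injective. In particular, taking $m=1$, the map $g_*\co H_1(M;\F_2)\to H_1(P;\F_2)$ is an isomorphism.
\end{lemma}
\begin{proof}
First let $R=\F_2$. We have $J_R\subset\ker f_*$ and $\ker g_!\subset\ker f_!$. So elements of $J_R$ have the form $(a,a,s)$, and elements of $\ker g_!$ have the form $(x,x,\sigma)$. Their pairing is $2x(a)+\sigma(s)=\sigma(s)$. An element of $J_R$ with $s=0$ thus pairs trivially with $\ker g_!$, and is zero by Lemma~\ref{basic}(2).

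Hence the integral projection $J\to\Z^{m-1}$ is injective after tensoring with $\F_2$. Its image has rank at least $\dim(J\otimes\F_2)\geq\dim(J\otimes\Q)$, so it is injective after tensoring with $\Q$.
\end{proof}

We use finite covers for connected sums, and the universal cover for prime manifolds.

\begin{proposition}\label{sums}
Suppose $N$ is not prime and is not $\RP^3\#\RP^3$. Then some $M(\gamma_1,\gamma_2,\gamma_3)\to N$ is not standard.
\end{proposition}

We first find a suitable cover.

\begin{lemma}\label{cover}
Such an $N$ has a finite regular cover for which $\Lambda^3H_1(\wt N;\Q)$ contains a non-zero $\Gamma$-invariant element.
\end{lemma}
\begin{proof}
The group $\pi$ is a non-trivial free product other than $\Z/2*\Z/2$. By residual finiteness, it maps onto a group $G=A*B$ with $A$ and $B$ finite, $|A|\geq3$ and $|B|\geq2$. Each non-trivial element of $A\cup B$ has infinitely many conjugates in $G$, and $G$ is residually finite. So for any $k\geq2$ there is a finite quotient $\Gamma$ of $G$ in which each of these elements has at least $k$ conjugates. In particular, $A$ and $B$ inject into $\Gamma$, and $m=|\Gamma|\geq k$.

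Let $F$ be the kernel of $G\to\Gamma$, and let $W=H_1(F;\Q)$. The $\Q\Gamma$-module $H_1(\wt N;\Q)$ maps onto $W$, so it suffices to find an invariant element in $\Lambda^3W$.

The group $F$ acts freely on the Bass--Serre tree of $G$. The quotient graph has edge set $\Gamma$ and vertex set $\Gamma/A\sqcup\Gamma/B$. Thus the character of $W$ is
\[
\chi=1+\chi_\Gamma-\chi_{\Gamma/A}-\chi_{\Gamma/B},
\]
a signed sum of four transitive permutation characters. It follows that $m/6\leq\chi(1)\leq m$ and $\sum_\delta|\chi(\delta)|\leq4m$.

The value $\chi_{\Gamma/A}(\delta)$ is zero unless $\delta$ is conjugate into $A$, and it is at most the order of the centraliser of $\delta$. The same holds for $B$. So $|\chi(\delta)|\leq 1+2m/k\leq3m/k$ for $\delta\neq1$. Using also $|\chi|\leq m$, we get
\begin{align*}
6m\dim(\Lambda^3W)^\Gamma&=\sum_\delta\big(\chi(\delta)^3-3\chi(\delta)\chi(\delta^2)+2\chi(\delta^3)\big)\\
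&\geq\frac{m^3}{216}-\frac{36m^3}{k^2}-14m^2.
\end{align*}
This is positive when $k=10^4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sums}]
Take the cover given by Lemma~\ref{cover}. Decomposable integral elements span $\Lambda^3H_1(\wt N;\Q)$, so there are $\gamma_1,\gamma_2,\gamma_3\in\pi_1(\wt N)$ with
$\sum_\delta\delta\gamma_1\wedge\delta\gamma_2\wedge\delta\gamma_3\neq0$. Choose $x_1,x_2,x_3\in H^1(\wt N;\Q)$ with
\[
\sum_{\delta\in\Gamma}\det\big(x_i(\delta\gamma_j)\big)\neq0.
\]
Let $M=M(\gamma_1,\gamma_2,\gamma_3)$. The lifts of the surgery loops have classes $\delta c_j=(\delta\gamma_j,-\delta\gamma_j,0)$.

Suppose $f$ is standard. By Lemma~\ref{force}, $J_\Q$ meets the sum of the first two summands in~\eqref{split} trivially. So every linear functional on that sum extends to one which vanishes on $J_\Q$. By Lemma~\ref{basic}(2), there are classes $v_i=(x_i,-x_i,\sigma_i)$ in $\im g^*$. They lie in $\ker f_!$ by~\eqref{split}.

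In the connected sum $\wt M_0$, their triple product is $\mu(x_1,x_2,x_3)+\mu(-x_1,-x_2,-x_3)=0$. By~\eqref{change},
\[
\mu_{\wt M}(v_1,v_2,v_3)=\pm8\sum_\delta\det\big(x_i(\delta\gamma_j)\big)\neq0.
\]
This contradicts Lemma~\ref{basic}(4).
\end{proof}

\begin{proposition}\label{prime}
Suppose $N$ is aspherical, or is $S^1\times S^2$ or $\RP^3\#\RP^3$, or has finite fundamental group of even order at least $6$. Then some $M(\gamma_1,\gamma_2,\gamma_3)\to N$ is not standard.
\end{proposition}

For the rest of this section, $N$ is as in Proposition~\ref{prime} and $\wt N$ is the universal cover. Let $I$ be the kernel of the augmentation $\varepsilon\co\Z\pi\to\Z$.

The manifold $\wt M_0$ consists of two simply connected pieces, glued along spheres $S_\delta$ indexed by $\delta\in\pi$. Let $s_\delta\in H^1_c(\wt M_0)$ be dual to $S_\delta$. The map $c\mapsto\sum_\delta s_\delta(c)\delta$ identifies $H_1(\wt M_0)$ with $I$, and takes the based lift of $\gamma'(\gamma'')^{-1}$ to $\gamma-1$. The spheres are disjoint and two-sided, and $f_0$ maps each of them into a disc. Hence Lemma~\ref{borr} gives $H_1(\wt M)=I$ and $f_!s_\delta=0$. It also shows that, up to sign, $\mu_{\wt M}(s_{\delta_1},s_{\delta_2},s_{\delta_3})$ is the coefficient of $\delta_1\wedge\delta_2\wedge\delta_3$ in
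\begin{equation}\label{omega}
\sum_{\delta\in\pi}\delta\cdot\big((\gamma_1-1)\wedge(\gamma_2-1)\wedge(\gamma_3-1)\big).
\end{equation}

\begin{lemma}\label{nonzero}
The $\gamma_j$ can be chosen so that some coefficient of~\eqref{omega} is non-zero.
\end{lemma}
\begin{proof}
If $\pi$ is infinite, it has an element $t$ of infinite order. Take $(\gamma_1,\gamma_2,\gamma_3)=(t,t^3,t^7)$. The product being translated is
\[
t\wedge t^3\wedge t^7-1\wedge t^3\wedge t^7+1\wedge t\wedge t^7-1\wedge t\wedge t^3.
\]
These four triples have trivial stabilisers, and no two are translates of each other. So the coefficient of $1\wedge t\wedge t^3$ in~\eqref{omega} is $-1$.

Suppose $\pi$ has finite order $m\geq6$. The character of $I\otimes\Q$ is $m-1$ at the identity and $-1$ elsewhere. Let $n_i$ be the number of elements of order $i$. The character formula used in Lemma~\ref{cover} gives
\[
6\dim\big(\Lambda^3(I\otimes\Q)\big)^\pi=(m-1)(m-5)+3n_2+2n_3>0.
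\]
The products $(\gamma_1-1)\wedge(\gamma_2-1)\wedge(\gamma_3-1)$ span $\Lambda^3(I\otimes\Q)$, so one of them has non-zero average.
\end{proof}

\begin{lemma}\label{nokernel}
If $f\co M(\gamma_1,\gamma_2,\gamma_3)\to N$ is standard, then $J=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{basic}(1), $J$ is a direct summand of the $\Z\pi$-module $I$. There are three cases.

\smallskip
\emph{Case 1: $N$ is $S^1\times S^2$ or $\RP^3\#\RP^3$.} Let $\mathfrak m$ be the kernel of $\Z\pi\to\F_2$. Lemma~\ref{force} and~\eqref{coinv} give $J=\mathfrak mJ$, so $J\subset\bigcap_n\mathfrak m^n$. The group $\pi$ is $\Z$ or the infinite dihedral group, so it is residually a finite $2$-group. Hence $\Z\pi$ embeds in a product of rings $(\Z/2^k)[G]$, where $G$ runs over the finite $2$-group quotients of $\pi$. The image of $\mathfrak m$ in each factor is nilpotent. Therefore $J=0$.

\smallskip
In the other two cases $H^1(\pi;\Z\pi)=0$, so every homomorphism $I\to\Z\pi$ extends to $\Z\pi$. Thus the projection of $I$ onto $J$ is right multiplication by some $e=\sum e_\gamma\gamma\in\Z\pi$. In each case we show that $J$ is $0$ or $I$, and then exclude $I$. (For the decomposability of augmentation ideals of finite groups in general, see~\cite{GR}.)

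\smallskip
\emph{Case 2: $N$ is aspherical.} As $\pi$ is infinite, $Ix=0$ implies $x=0$ in $\Z\pi$. So $e^2=e$. By Kaplansky's theorem~\cite{Kap}, the only idempotents of an integral group ring are $0$ and $1$. Hence $J$ is $0$ or $I$.

Suppose $J=I$. Then $H_1(\wt P)=0$, and consequently
\[
H_2(\wt P)\cong H^1(P;\Z\pi)\cong H^1(\pi;\Z\pi)=0.
\]
As $\wt P$ is non-compact, it is acyclic. Since $\wt N$ is contractible, $p$ is a homology equivalence with coefficients in $\Z\pi$, and hence with coefficients in $\Z$. This is impossible for a map of degree two.

\smallskip
\emph{Case 3: $\pi$ has finite even order $m$.} We may regard $\pi$ as a subgroup of $SO(4)$ acting freely on $S^3$. An element $z$ of order two is then the antipodal map, so it is central.

For central $\gamma\in\pi$, the trace of $\gamma$ on $J\otimes\Q$ is the trace of $x\mapsto\gamma xe$ on $I\otimes\Q$. This equals $me_{\gamma^{-1}}-\varepsilon(e)$. Comparing $\gamma=1$ with $\gamma=z$, we see that the $(-1)$-eigenspace of $z$ on $J\otimes\Q$ has dimension $(e_1-e_z)m/2$. On $I\otimes\Q$, that eigenspace has dimension $m/2$. So $z$ acts trivially either on $J$ or on its complementary summand.

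Call this summand $J'$. It lies in the fixed set of $z$ in $I$, which is $(1+z)I$. Projecting to $J'$ gives $J'=(1+z)J'=2J'$, so $J'=0$. Again $J$ is $0$ or $I$.

If $J=I$, then $\wt P$ is a homology sphere. The map $p\co\wt P\to S^3$ commutes with the free involution $z$, so it has odd degree by the Borsuk--Ulam theorem for homology spheres. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prime}]
Choose the $\gamma_j$ as in Lemma~\ref{nonzero}, and suppose $f$ is standard. By Lemma~\ref{nokernel}, $g^*$ is an isomorphism on $H^1_c$. So all the classes $s_\delta$ lie in $\im g^*\cap\ker f_!$. Three of them have non-zero triple product, contrary to Lemma~\ref{basic}(4).
\end{proof}

\section{Lens spaces}

The remaining targets are the lens spaces of odd order, among which we include $S^3$, and those of orders $2$ and $4$. We need the classification of maps into a lens space, which follows from obstruction theory (see~\cite{Ol}).

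\begin{quotthm}[Olum]
Let $L$ be a lens space of order $n$. Every homomorphism $\pi_1(M)\to\pi_1(L)$ is induced by a map. The degrees of the maps inducing it form exactly one residue class modulo $n$, and two such maps of the same degree are homotopic.
\end{quotthm}

\begin{proposition}\label{odd}
If $n$ is odd, every degree-two map $f\co M\to L(n,q)$ is standard.
\end{proposition}
\begin{proof}
Choose $r$ with $2r\equiv q\pmod n$. The map $(z,w)\mapsto(z,w^2/|w|)$ of $S^3\subset\C^2$ descends to a double branched covering $p\co L(n,r)\to L(n,q)$, and $p$ is an isomorphism on $\pi_1$.

Choose $g\co M\to L(n,r)$ inducing $p_*^{-1}f_*$. Then $2\deg g\equiv2\pmod n$, so $\deg g\equiv1\pmod n$, and we may take $\deg g=1$. Now $p\circ g$ and $f$ have the same degree and induce the same homomorphism, so they are homotopic.
\end{proof}

For orders $2$ and $4$ the sum~\eqref{omega} always vanishes, and we need other examples.

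\begin{proposition}\label{two}
There is a non-standard degree-two map onto $\RP^3$.
\end{proposition}
\begin{proof}
Let $M$ be obtained from $L(8,1)\#L(8,1)\#L(8,1)$ by Borromean surgery on the three standard generators. Then $H_1(M)=(\Z/8)^3$. Let $x_1,x_2,x_3$ be the dual basis of $H^1(M;\Z/8)$.

Triple products modulo $2$ vanish in the connected sum. So by Lemma~\ref{borr}, applied with $N=S^3$, the form $\mu$ on $H^1(M;\F_2)$ is the determinant. Let $\beta$ be the Bockstein for $\Z/8$. It vanishes on $T^3$, so the proof of Lemma~\ref{borr} shows that the surgery does not change the linking form $\langle x\cup\beta y,[M]\rangle$. In particular, for $x=\sum k_ix_i$,
\begin{equation}\label{link}
\langle x\cup\beta x,[M]\rangle\equiv k_1+k_2+k_3\pmod2.
\end{equation}

Let $\alpha\in H^1(M;\F_2)$ be the reduction of $x_1+x_2$. As $\alpha^3=0$, maps $M\to\RP^3$ inducing $\alpha$ have even degree. We choose one, $f$, of degree two. Suppose $f\simeq p\circ g$ is standard.

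The group $H_1(P)$ is a summand of $(\Z/8)^3$, so it is $(\Z/8)^r$ for some $r$. As $\alpha\in\im g^*$, we have $r\geq1$. If $r=1$, a generator of $H^1(P;\Z/8)$ pulls back to a lift of $\alpha$. Its self-linking is even by~\eqref{link}, which contradicts the non-degeneracy of the linking form of $P$. So $r\geq2$.

Take independent classes $x,y\in H^1(P;\F_2)$. Their product is non-zero, since its pull-back to $M$ is non-zero. By duality there is $z\in H^1(P;\F_2)$ with $\mu(x,y,z)=1$. Lift the three classes to $H^1(P;\Z/8)$, keeping their names. Then $\mu(x,y,z)$ is odd.

On the other hand, $H^1(\RP^3;\Z/8)$ has order two. Lemma~\ref{basic}(3) therefore gives $2\tau^*v=-2v$ for all $v\in H^1(P;\Z/8)$. Applying this in each variable in turn,
\[
2\mu(x,y,z)=2\mu(\tau^*x,\tau^*y,\tau^*z)=-2\mu(x,y,z).
\]
So $4\mu(x,y,z)=0$ in $\Z/8$, a contradiction.
\end{proof}

\begin{proposition}\label{four}
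There is a non-standard degree-two map onto $N=L(4,q)$.
\end{proposition}
\begin{proof}
Let $a,b\in\pi_1(M_0)=\Z/4*\Z/4$ be the two copies of a generator of $\pi_1(N)$. Let $K\subset M_0$ be a knot representing the commutator $[a^2,b]$, and let $E$ be its exterior. Let $M$ be the result of $+1$ surgery on $K$.

The map $f_0$ kills $K$, so we may make it constant near $K$ and obtain a $\pi_1$-surjective degree-two map $f\co M\to N$. As $K$ is null-homologous, $H_1(M)$ and $H_1(M_0)$ are the same quotient $(\Z/4)^2$ of $H_1(E)$. A generic curve in $N$ has the same preimage under $f$ and $f_0$. So~\eqref{split} holds with $m=1$.

For a character $\chi\co H_1(M)\to\C^*$, let $h(\chi(a),\chi(b))=\dim H_1(M;\C_\chi)$. We claim that
\begin{equation}\label{asym}
h(-1,i)\geq1\qquad\text{and}\qquad h(i,-1)=0.
\end{equation}
For both characters, $H_1(M_0;\C_\chi)$ is one-dimensional and is spanned by the class of $[a,b]$. Since $[a^2,b]=a[a,b]a^{-1}\cdot[a,b]$, the class of $K$ is $1+\chi(a)$ times this generator.

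If $\chi(a)=-1$, the class of $K$ is zero, so $H_1(M;\C_\chi)$ maps onto $H_1(M_0;\C_\chi)$. If $\chi(a)=i$, the class of $K$ is non-zero for both $\chi$ and $\bar\chi$. By duality, some class in $H_2(M_0;\C_\chi)$ has non-zero intersection with $K$, so the meridian vanishes in $H_1(E;\C_\chi)$. Hence $H_1(E;\C_\chi)\cong H_1(M_0;\C_\chi)$ is spanned by the longitude, and the surgery kills it. This proves~\eqref{asym}.

Suppose $f\simeq p\circ g$ is standard. By Lemma~\ref{force}, $g$ is an isomorphism on $H_1(\,\cdot\,;\F_2)$. Its kernel on $H_1(\,\cdot\,;\Z)$ is a summand of $(\Z/4)^2$, so this kernel is also zero.

Now apply~\eqref{coinv} to the universal abelian covers, whose deck group is $\Gamma=(\Z/4)^2$. The ring $\F_2\Gamma$ is local, so Nakayama's lemma gives $J\otimes\F_2=0$. Thus $J$ is finite, and $H_1(P;\C_\chi)\cong H_1(M;\C_\chi)$ for every $\chi$.

Identify $H^1(P;\Z/4)$ with $H^1(M;\Z/4)=(\Z/4)^2$. By Lemma~\ref{basic}(3) and~\eqref{split},
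\[
(1+\tau^*)(x,y)=f^*f_!(x,y)=(x+y,x+y).
\]
So $\tau^*(x,y)=(y,x)$. Since $\tau$ is a homeomorphism of $P$, it follows that $h(-1,i)=h(i,-1)$. This contradicts~\eqref{asym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\pi_1(N)$ has odd order, apply Proposition~\ref{odd}. If it has order $2$ or $4$, apply Proposition~\ref{two} or~\ref{four}. Every other $N$ is covered by Proposition~\ref{sums} or Proposition~\ref{prime}.
\end{proof}

To obtain hyperbolic domains we use Kawauchi's hyperbolic imitations~\cite{Ka} (see also~\cite{AKMR}).

\begin{quotthm}[Kawauchi]
For every closed, oriented $3$-manifold $M$, there are a closed hyperbolic $3$-manifold $M^*$ and a degree-one map $k\co M^*\to M$ whose lift to every covering of $M$ is an isomorphism on integral homology.
\end{quotthm}

\begin{proof}[Proof of Theorem~\ref{hyp}]
Let $f\co M\to N$ be the non-standard map constructed above, and let $k\co M^*\to M$ be as in Kawauchi's theorem. By Poincar\'e duality, every lift of $k$ is also an isomorphism on compactly supported cohomology, with any coefficients. These isomorphisms respect deck transformations, evaluation, cup products, Bocksteins and fundamental classes. They identify $f_*$ and $f_!$ with $(f\circ k)_*$ and $(f\circ k)_!$.

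In each of Propositions~\ref{sums}, \ref{prime}, \ref{two} and~\ref{four}, these are the only data about $M$ used to rule out a factorisation. Hence $f\circ k$ is not standard.

If the order of $\pi$ is not $2$ or $4$, then $M=M(\gamma_1,\gamma_2,\gamma_3)$. Lemma~\ref{borr} for the universal cover of $N$, together with $H_2\cong H^1_c$, gives
$H_*(M^*;\Z\pi)\cong H_*(M;\Z\pi)\cong H_*(N\#N;\Z\pi)$.
\end{proof}

\end{document}
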